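\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\makeatletter
\def\@seccntformat#1{\csname the#1\endcsname.\quad}
\makeatother

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\SSS}{\mathbb S}
\newcommand{\AAa}{\mathcal A}
\newcommand{\BBb}{\mathcal B}
\newcommand{\CCc}{\mathcal C}
\newcommand{\KKk}{\mathcal K}
\newcommand{\OOo}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\newcommand{\textA}{Let $f$ be a minimal map of a continuum $X$ which is separated by a countable set. Then there are an irrational number $\alpha$ and a continuous surjection $p:X\to\SSS^1$ with connected fibres such that $p\circ f=p+\alpha$.}

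\newcommand{\textB}{For a minimal map $f$ of a non-degenerate continuum $X$ the following are equivalent:
\begin{enumerate}
\item[(a)] at least one point of $X$ has countable order;
\item[(b)] $f$ is an almost one-to-one extension of an irrational rotation of the circle.
\end{enumerate}
If they hold and $X$ is locally connected, then $X$ is a simple closed curve and $f$ is conjugate to an irrational rotation.}

\newcommand{\textC}{Let $X$ be a non-degenerate continuum admitting a minimal map $f$.
\begin{enumerate}
\item[(a)] If $f$ is weakly mixing, then no countable set separates $X$.
\item[(b)] The complement of any $n\ge1$ points of $X$ has at most $n$ components.
\end{enumerate}}

\newcommand{\textD}{Let $X$ be a hereditarily locally connected continuum, for instance a totally regular one. A nonempty compact set $M\subseteq X$ is a minimal set of some continuous map $X\to X$ if and only if $M$ is a finite set, a cantoroid, or a union of finitely many pairwise disjoint simple closed curves.}

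\begin{document}

\title[Minimal maps on continua separated by countable sets]
{Minimal maps on continua\\ separated by countable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37B05, 37B45; Secondary 54F15, 54F50}
\keywords{Minimal map, irrational rotation, rational curve, totally regular continuum, minimal set, weak mixing.}

\begin{abstract}
The irrational rotation is the basic example of a minimal map on a curve. We show that it is present in every minimal system on a continuum which can be separated by a countable set: such a system factors onto an irrational rotation, with connected fibres. Neither invertibility nor local connectedness is assumed, and the dimension is arbitrary. It follows that every minimal map on a rational curve is an almost one-to-one extension of a rotation, and that the circle is the only non-degenerate locally connected continuum having both a minimal map and a point of countable order. As an application we characterize the minimal sets of continuous maps on hereditarily locally connected continua, in particular on rectifiable curves.
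\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

An irrational rotation of the circle $\SSS^1=\mathbb R/\mathbb Z$ is the simplest infinite dynamical system in which every orbit is dense. Continuous maps with this property are called \emph{minimal}. To decide which continua carry a minimal map is a long-standing problem of topological dynamics (see the introduction of \cite{DSS22}), and even among curves only special classes are understood.

If transitivity is asked for instead of minimality, no locally connected continuum is excluded. Agronsky and Ceder \cite{AC} found transitive maps on all finite-dimensional Peano continua. \v Spitalsk\'y \cite{Sp} constructed analogues of the tent map on all totally regular continua, and with them exactly Devaney chaotic maps of finite entropy. Karasov\'a and Vejnar \cite{KV} obtained exact Devaney chaos on every Peano continuum. The spaces of \cite{Sp} are defined by an abundance of finite separating sets, and they belong to the classical hierarchy of continua
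\begin{gather*}
\text{graphs}\subset\text{local dendrites}\subset\text{totally regular}\subset\text{regular}\\
\subset\text{hereditarily locally connected}\subset\text{rational}\subset\text{curves}.
\end{gather*}
We show that, for minimal maps, small separating sets are a strong obstruction. Among locally connected continua, the circle remains the only non-degenerate minimal space until the very last step of this hierarchy.

The lower steps were known. Auslander and Katznelson \cite{AK} treated the circle, and minimal sets were characterized on graphs in \cite{BHS} and on local dendrites in \cite{BDHSS}. Dirb\'ak, Snoha and \v Spitalsk\'y \cite{DSS13} proved that a continuum with a free interval and a minimal map is a circle. For homeomorphisms of regular curves see \cite{SWY} and the references there. The closest work is a preprint of Daghar \cite{Da}, which announces that the circle is the only finitely Suslinian continuum with a minimal map; this class lies between the regular and the hereditarily locally connected continua. It is also known that the maximal equicontinuous factor map of a minimal system on a locally connected continuum is monotone \cite{HJ,Da}. We do not use \cite{HJ} or \cite{Da}. Our main task is to show that a non-trivial equicontinuous factor exists at all.

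The tools of interval dynamics are not available for this. An arc mapped over itself need not produce a periodic point, and already on a dendrite a weakly mixing map can have zero entropy \cite{BFK}. Moreover, for a noninvertible map the preimage of a finite separating set can be large. Our first result nevertheless needs just one separating set. Recall that $F$ \emph{separates} $X$ if $X\setminus F$ is disconnected; countable sets are allowed to be finite.

\begin{thmA}\textA\end{thmA}

A point has \emph{countable order} if it has arbitrarily small neighborhoods with countable boundary, and a continuum is \emph{rational} if all its points have countable order. A factor map is \emph{almost one-to-one} if the points which are alone in their fibres form a dense set.

\begin{thmB}\textB\end{thmB}

Theorem~A also gives necessary conditions which do not mention rotations.

\begin{corC}\textC\end{corC}

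Following \cite{BDHSS}, a \emph{cantoroid} is a compact metric space without isolated points whose degenerate components form a dense set. The next result carries the characterization of minimal sets from local dendrites to all the spaces of \cite{Sp}, and beyond.

\begin{corD}\textD\end{corD}

Let us comment on the hypotheses. In Theorem~A, ``countable'' cannot be replaced by ``zero-dimensional''. Indeed, a solenoid has minimal rotations and is separated by a Cantor set, but being indecomposable it has no monotone map onto the circle. The Sierpi\'nski curve on the torus is a locally connected curve with a minimal homeomorphism \cite[Theorem~B]{DSS22}, so the hierarchy above cannot be climbed further. Local connectedness is needed in the last part of Theorem~B, as one sees by inserting $\sin(1/x)$-singularities along an orbit of a rotation (cf.~\cite[Chapter~14]{GH}). Finally, the separating sets in Theorem~B must be small in diameter: Example~\ref{E:slit} is a Peano continuum, different from the circle, which has a minimal map and is separated by two points. Our method does not apply to the planar Sierpi\'nski carpet, and we do not know whether it has a minimal map.

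Section~\ref{S:outline} outlines the argument and Section~\ref{S:prelim} collects the standard facts we use. Section~\ref{S:lemmas} contains two general lemmas on minimal maps. The core of the paper is in Sections~\ref{S:cut} and~\ref{S:metric}. The main results and the example are proved in Section~\ref{S:proofs}.

\section{Outline of the proof of Theorem A}\label{S:outline}

Let a countable closed set $F$ separate $X$. The factor $p$ will be the quotient by a pseudometric, obtained in four steps.

\begin{itemize}
\item We cut $X$ open along as much of $F$ and of its preimages as we can without disconnecting it. The part of $F$ left uncut has an isolated point $a$. This yields two open ``sides'' $U_0,U_1$ and an invariant family $\CCc$ of subcontinua which can pass from one side to the other only through the first few preimages of $a$ (Proposition~\ref{P:cut}).

\item Let $d(x,y)$ be the frequency with which the orbits of $x$ and $y$ are on different sides. If a member of $\CCc$ meets both sides at two nearby times, then a bounded time later it contains a subcontinuum of positive $d$-diameter on either side. Minimality forbids repeating such a choice for ever at bounded intervals (Lemma~\ref{L:branch}). So there are continua of positive $d$-diameter which meet both sides only rarely (Lemma~\ref{L:small}).

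\item The iterates of such a continuum generate an invariant measure on the space of subcontinua, for which $a$ is covered with positive probability. By minimality, any two nearby points are then covered together with positive probability (Lemma~\ref{L:stat}).

\item Hence nearby points lie in a continuum of small $d$-diameter (Proposition~\ref{P:delta}). This gives a monotone isometric factor. It is homogeneous, locally connected and separated by a countable set, so it is a circle.
\end{itemize}

\section{Preliminaries}\label{S:prelim}

A \emph{continuum} is a nonempty compact connected metric space. Maps are continuous, measures are Borel probability measures, and a set $A$ is \emph{invariant} if $f(A)\subseteq A$. Densities of sets of times are taken along the intervals $\{0,\dots,n-1\}$.

\subsection{Minimal maps}\label{SS:minimal}
Let $f$ be a minimal map of a non-degenerate continuum $X$. We use the following standard facts.
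\begin{enumerate}
\item[(M1)] $f$ is surjective and has no periodic point. Since $X$ is connected, every iterate $f^j$ ($j\ge1$) is minimal.
\item[(M2)] For every nonempty open set $U$ there is $T$ such that any $T$ consecutive points of any orbit include a point of $U$.
\item[(M3)] Every invariant measure has full support and no atoms.
\end{enumerate}
Call a Borel set \emph{null} if every invariant measure vanishes on it. Countable sets are null, and so are preimages and countable unions of null sets. A null set has empty interior.

In any compact dynamical system, taking weak$^*$ limits of empirical measures gives the following.
\begin{enumerate}
\item[(M4)] If an orbit visits a closed set $H$ with positive upper density, then its closure carries an invariant measure $\nu$ with $\nu(H)>0$.
\end{enumerate}
In particular, every orbit visits a closed null set with density zero.

\subsection{Continua}\label{SS:continua}
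If a countable set separates a continuum $X$, then
\begin{equation}\label{EQ:cut}
 X\setminus F=V_0\cup V_1
\end{equation}
for some countable closed set $F$ and disjoint nonempty open sets $V_0,V_1$. This is because separated subsets of a metric space have disjoint neighborhoods.

The \emph{boundary bumping theorem} \cite[Theorem~5.4]{Nad} says that if $A$ is a nonempty proper closed subset of a continuum $L$, then every component of $A$ meets the closure of $L\setminus A$.

A point $y$ of a locally connected continuum is a \emph{local separating point} if it separates some connected neighborhood of $y$. All but countably many local separating points have order two \cite[III.9.2]{Why}. A continuum in which every point has order two is a simple closed curve \cite[Corollary~9.6]{Nad}.

\begin{lemma}\label{L:circle}
A homogeneous locally connected continuum $Y$ which is separated by a countable set is a simple closed curve.
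\end{lemma}
\begin{proof}
Take $V_0,V_1\subseteq Y$ as in \eqref{EQ:cut} and let $O$ be the interior of $\overline{V_0}$. The boundary of $O$ is nonempty, compact and countable, so it has an isolated point $y$. Let $H$ be a connected open set which meets this boundary only in $y$. Since $O$ is the interior of its closure, $H$ meets both $O$ and $Y\setminus\overline O$. Thus $y$ separates $H$. By homogeneity all points of $Y$ are local separating points. So some point has order two, and then every point has.
\end{proof}

\subsection{The hyperspace}\label{SS:hyper}
The space $C(X)$ of all subcontinua of $X$ is compact in the Hausdorff metric. A map $f:X\to X$ acts on it continuously by $K\mapsto f(K)$. For $x\in X$ the set
$$\KKk_x=\{K\in C(X):\ x\in K\}$$
is closed, while the family of continua meeting a given open set is open.

\section{Two lemmas on minimal maps}\label{S:lemmas}

In this section $f$ is a minimal map of a continuum $X$.

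The first lemma says that one cannot choose between two sides at bounded intervals. The plan of contradicting minimality by repeatedly cutting continua goes back to Ma\~n\'e \cite{Ma}. Here the cutting times are not under our control, and we handle this by a weight function in the manner of Erd\H os and Selfridge \cite{ES}; compare Miller's argument for subshifts \cite{Mi}.

\begin{lemma}\label{L:branch}
Let $U_0,U_1$ be disjoint open sets whose union contains the orbit of a point $x_0$, and let $H\ge1$ be an integer. Then there is no nonempty family $\AAa$ of nonempty compact sets with the following property: for every $K\in\AAa$ there is $1\le n\le H$ such that $f^n(K)$ contains both a member of $\AAa$ disjoint from $U_0$ and a member of $\AAa$ disjoint from $U_1$.
\end{lemma}
\begin{proof}
Suppose that $\AAa$ exists. Take $q$ with $(3/2)^q>4H$ and put $\ell=(q+1)H$. Define $i(t)\in\{0,1\}$ by $f^t(x_0)\in U_{i(t)}$. The set
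$$O=\{x:\ f^t(x)\in U_{i(t)}\text{ for }0\le t<\ell\}$$
is open and nonempty. We construct an orbit which never enters it.

Start with $n_0=0$ and any $K_0\in\AAa$. At step $r\ge1$ the hypothesis, applied to $K_{r-1}$, provides a time $n_r$ with $1\le n_r-n_{r-1}\le H$. After seeing $n_r$ we may choose $e_r\in\{0,1\}$, and we obtain $K_r\in\AAa$ with
$$K_r\subseteq f^{n_r-n_{r-1}}(K_{r-1}),\qquad K_r\cap U_{e_r}=\emptyset .$$
We choose $e_r$ as follows. Call an integer $m\ge1$ \emph{alive at step $r$} if $m\le n_r<m+\ell$ and
$$i(n_s-m)\ne e_s\qquad\text{for all }s<r\text{ with }n_s\ge m .$$
Give such an $m$ the weight $(3/2)^j$, where $j$ is the number of indices $s<r$ with $n_s\ge m$. Let $\Phi_r$ be the total weight of the integers alive at step $r$. Choose $e_r$ so that those among them with $i(n_r-m)=e_r$ carry at least half of $\Phi_r$.

An integer alive at step $r+1$ either lies in $(n_r,n_{r+1}]$ and has weight $1$, or was alive at step $r$ with $i(n_r-m)\ne e_r$, in which case its weight has been multiplied by $3/2$. Hence $\Phi_{r+1}\le\frac34\Phi_r+H$. Since $\Phi_1\le H$, we get $\Phi_r\le4H$ for every $r$.

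By compactness there is $z\in K_0$ with $f^{n_r}(z)\in K_r$ for all $r$. By minimality $f^m(z)\in O$ for some $m\ge1$. Whenever $m\le n_s<m+\ell$, the point $f^{n_s}(z)$ lies in $U_{i(n_s-m)}$ and not in $U_{e_s}$, so $i(n_s-m)\ne e_s$. There are at least $q+1$ such indices $s$. At the last of them $m$ is alive with weight at least $(3/2)^q>4H$, a contradiction.
\end{proof}

The second lemma is a variant of an argument of McMahon \cite{Mc} concerning invariant measures and equicontinuous factors.

\begin{lemma}\label{L:stat}
Let $\nu$ be an invariant measure on $C(X)$. Then $c=\nu(\KKk_x)$ does not depend on $x\in X$, and $\nu(\KKk_x\cap\KKk_y)\to c$ as $y\to x$.
\end{lemma}
\begin{proof}
Let $y_n\to x$. A continuum containing $y_n$ for infinitely many $n$ contains $x$. So Fatou's lemma gives
\begin{equation}\label{EQ:fatou}
\nu(\KKk_{y_n}\setminus\KKk_x)\to0 .
\end{equation}
Therefore the function $w(x)=\nu(\KKk_x)$ is upper semicontinuous. If $x\in K$ then $f(x)\in f(K)$, so $w(x)\le w(f(x))$ by invariance of $\nu$. The set on which $w$ attains its maximum is thus nonempty, closed and invariant, and so it is $X$. The last assertion now follows from \eqref{EQ:fatou}.
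\end{proof}

\section{Reduction to a single crossing point}\label{S:cut}

In this section and the next, $f$ is a minimal map of a continuum $X$, and $F,V_0,V_1$ are as in \eqref{EQ:cut}.

\begin{proposition}\label{P:cut}
There are disjoint nonempty open sets $U_0,U_1\subseteq X$, a family $\CCc\subseteq C(X)$, a point $a\in X$ and an integer $N\ge0$ such that:
\begin{enumerate}
\item[(a)] the closed set $G=X\setminus(U_0\cup U_1)$ is null;
\item[(b)] $\CCc$ is closed and invariant, and $X\in\CCc$;
\item[(c)] if $K\in\CCc$ meets both $U_0$ and $U_1$, and $y\in K\cap U_i$, then there is $K'\in\CCc$ with
$$y\in K'\subseteq K\setminus U_{1-i}\qquad\text{and}\qquad a\in f^n(K')\ \text{ for some }0\le n\le N .$$
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Cutting $X$ open.}
Let $X_0$ be the set of points whose orbits avoid $F$. It is invariant, and it is dense because its complement is null. The \emph{itinerary} of $x\in X_0$ is the sequence $\omega(x)=(\omega_n)_{n\ge0}$ of zeros and ones given by $f^n(x)\in V_{\omega_n}$. Let $\tilde X$ be the closure of $\{(x,\omega(x)):x\in X_0\}$ in $X\times\{0,1\}^{\{0,1,\dots\}}$. The projection $\pi:\tilde X\to X$ is onto, and $\tilde X$ is invariant under the product of $f$ with the shift. Since $V_0,V_1$ are open,
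\begin{equation}\label{EQ:itin}
(x,\omega)\in\tilde X\ \text{ and }\ f^n(x)\in V_i\qquad\text{imply}\qquad\omega_n=i .
\end{equation}
In particular, every point of $X_0$ has just one $\pi$-preimage.

\emph{Gluing part of the cut.}
For a closed set $E\subseteq F$ let $R_E$ be the set of pairs $\bigl((x,\omega),(x,\omega')\bigr)$ of points of $\tilde X$, with the same $x$, such that
$$\omega_n=\omega_n'\qquad\text{whenever }f^n(x)\notin E .$$
This is a closed invariant equivalence relation. So $Z_E=\tilde X/R_E$ is a compact metrizable space with an induced map, and $\pi$ induces a factor map $Z_E\to X$. The space $Z_E$ is disconnected if and only if $\tilde X$ has a partition into nonempty clopen sets $\tilde A_0,\tilde A_1$ with
\begin{equation}\label{EQ:part}
R_E\cap(\tilde A_0\times\tilde A_1)=\emptyset .
\end{equation}
By \eqref{EQ:itin}, $Z_F$ is homeomorphic to $X$ and so is connected. The space $Z_\emptyset=\tilde X$ is disconnected, since $\omega_0$ takes both values.

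If $E$ is the intersection of a chain of closed sets $E_\lambda\subseteq F$, then $R_E=\bigcap_\lambda R_{E_\lambda}$. By compactness, a partition satisfying \eqref{EQ:part} for $E$ satisfies it for some $E_\lambda$. So Zorn's lemma gives a closed set $E\subseteq F$ which is minimal with respect to inclusion among those with $Z_E$ connected. It is nonempty, compact and countable, hence it has an isolated point $a$.

\emph{The crossing point.}
The space $Z_{E\setminus\{a\}}$ is disconnected. Fix a partition $\tilde A_0,\tilde A_1$ satisfying \eqref{EQ:part} for $E\setminus\{a\}$. Every pair in the compact set $Q=R_E\cap(\tilde A_0\times\tilde A_1)$ lies outside $R_{E\setminus\{a\}}$, so for some $n$ it satisfies
\begin{equation}\label{EQ:cross}
\omega_n\ne\omega_n'\qquad\text{and}\qquad f^n(x)=a .
\end{equation}
For fixed $n$, condition \eqref{EQ:cross} defines a relatively open subset of $R_E$. Indeed, $\omega_n\ne\omega_n'$ is an open condition which forces $f^n(x)\in E$, and $a$ is isolated in $E$. So there is $N$ such that every pair in $Q$ satisfies \eqref{EQ:cross} for some $n\le N$.

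Write $Z=Z_E$, let $\rho:Z\to X$ be the factor map, and let $A_i$ be the image of $\tilde A_i$ in $Z$. The sets $A_0,A_1$ are closed and cover $Z$. By the choice of $N$,
\begin{equation}\label{EQ:boundary}
z\in A_0\cap A_1\qquad\text{implies}\qquad f^n(\rho(z))=a\ \text{ for some }0\le n\le N .
\end{equation}

\emph{Conclusion.}
Put
$$U_i=X\setminus\rho(A_{1-i})=X\setminus\pi(\tilde A_{1-i}),\qquad \CCc=\{\rho(L):\ L\in C(Z)\}.$$
The sets $U_0,U_1$ are open and disjoint. They cover $X_0$, which gives (a). They are nonempty, since each nonempty open set $\tilde A_i$ contains a point lying over $X_0$. Property (b) holds because $\rho$ is a factor map and $Z$ is a continuum.

To prove (c), write $K=\rho(L)$ with $L\in C(Z)$, and take $z\in L$ with $\rho(z)=y$. Then $z\in A_i$. Since $K$ meets $U_{1-i}$, the continuum $L$ is not contained in $A_i$. Let $L'$ be the component of $L\cap A_i$ containing $z$. By boundary bumping, $L'$ meets $A_{1-i}$. The continuum $K'=\rho(L')$ lies in $\rho(A_i)=X\setminus U_{1-i}$, and \eqref{EQ:boundary} gives the remaining property.
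\end{proof}

\section{An invariant continuous pseudometric}\label{S:metric}

Fix $U_0,U_1,G,\CCc,a,N$ from Proposition~\ref{P:cut}. For $x,y\in X$ let $d(x,y)$ be the upper density of the set of times $n$ at which one of the points $f^n(x),f^n(y)$ lies in $U_0$ and the other in $U_1$. We write $d(K)=\sup_{x,y\in K}d(x,y)$.

\begin{lemma}\label{L:d}
The function $d$ is a pseudometric, and $d(f(x),f(y))=d(x,y)$ for all $x,y$. Moreover, $d(x,f^j(x))>0$ for every $x\in X$ and $j\ge1$.
\end{lemma}
\begin{proof}
Every orbit visits $G$ with density zero, which gives the triangle inequality. Invariance is clear.

By (M1) and (M2) there is $T$ such that any $T$ consecutive terms of the sequence $x,f^j(x),f^{2j}(x),\dots$ include a point of $U_0$ and a point of $U_1$. Divide this sequence into blocks of $T$ terms. The blocks meeting $G$ have density zero. Each of the other blocks contains two consecutive terms lying in different sets $U_i$. So $d(x,f^j(x))\ge1/(jT)$.
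\end{proof}

Let $\OOo$ be the open subset of $C(X)$ formed by the continua which meet both $U_0$ and $U_1$. Proposition~\ref{P:cut}(c) shows in particular that
\begin{equation}\label{EQ:hit}
K\in\CCc\cap\OOo\qquad\text{implies}\qquad a\in f^n(K)\ \text{ for some }0\le n\le N .
\end{equation}
For $D\ge1$ let $\BBb_D$ be the family of those $K\in\CCc$ for which any $D$ consecutive terms of the sequence $K,f(K),f^2(K),\dots$ include at most $N+1$ members of $\OOo$. This family is closed and invariant, and
\begin{equation}\label{EQ:smalldiam}
d(K)\le\frac{N+1}{D}\qquad\text{for every }K\in\BBb_D .
\end{equation}

\begin{lemma}\label{L:small}
For every $D\ge1$ there is $K\in\BBb_D$ with $d(K)>0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:d}, for each $1\le j\le D+N$ there is $m_j\ge1$ such that one of the points $f^{m_j}(a)$, $f^{m_j+j}(a)$ lies in $U_0$ and the other in $U_1$. Put $J=N+\max_j(m_j+j)$ and
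$$\AAa=\bigl\{K\in\CCc:\ f^n(K)\supseteq\{a,f^k(a)\}\text{ for some }0\le n\le N,\ 1\le k\le J\bigr\}.$$
The family $\AAa$ is compact and contains $X$. By Lemma~\ref{L:d}, $d(K)>0$ for every $K\in\AAa$. So it suffices to show that $\AAa$ meets $\BBb_D$. Suppose that it does not.

Then for every $K\in\AAa$ some block of $D$ consecutive times contains at least $N+2$ times $t$ with $f^t(K)\in\OOo$. The first and the last of them are times $t_1,t_2$ with
$$N<t_2-t_1<D\qquad\text{and}\qquad f^{t_1}(K),\ f^{t_2}(K)\in\OOo .$$
Since $\OOo$ is open and $\AAa$ is compact, such times can be found with $t_2\le b$, where $b$ does not depend on $K$.

Fix $K\in\AAa$. By \eqref{EQ:hit} there are $s_1\in[t_1,t_1+N]$ and $s_2\in[t_2,t_2+N]$ with $a\in f^{s_1}(K)\cap f^{s_2}(K)$. The difference $j=s_2-s_1$ satisfies $1\le j\le D+N$, and $f^{s_2}(K)$ contains $a$ and $f^j(a)$. Hence the continuum
$$L=f^{s_2+m_j}(K)\in\CCc$$
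contains $f^{m_j}(a)$ and $f^{m_j+j}(a)$. So for each $i\in\{0,1\}$ the set $L\cap U_i$ contains a point $y=f^m(a)$ with $1\le m\le J-N$.

Apply Proposition~\ref{P:cut}(c) to $L$ and $y$. We obtain $K'\in\CCc$ with $y\in K'\subseteq L\setminus U_{1-i}$ and $a\in f^n(K')$ for some $0\le n\le N$. Then $f^n(K')$ contains $a$ and $f^{m+n}(a)$, where $1\le m+n\le J$. Thus $K'\in\AAa$.

We have shown that $L$ contains a member of $\AAa$ disjoint from $U_0$ and a member of $\AAa$ disjoint from $U_1$. Moreover, $1\le s_2+m_j\le b+N+J$. Since $G$ is null, some orbit avoids it. This contradicts Lemma~\ref{L:branch} with $H=b+N+J$.
\end{proof}

Now define
$$\delta(x,y)=\inf\{d(K):\ K\in C(X),\ x,y\in K\}.$$

\begin{proposition}\label{P:delta}
The function $\delta$ is a continuous pseudometric on $X$ whose open balls are connected. For all $x,y\in X$,
$$\delta(f(x),f(y))\le\delta(x,y)\qquad\text{and}\qquad\delta(x,f(x))>0 .$$
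\end{proposition}
\begin{proof}
If two continua $K,K'$ intersect, then $d(K\cup K')\le d(K)+d(K')$. So $\delta$ is a pseudometric. The displayed inequalities follow from $d(f(K))=d(K)$, from $\delta\ge d$, and from Lemma~\ref{L:d}. The ball $\{y:\delta(x,y)<r\}$ is the union of all continua $K$ with $x\in K$ and $d(K)<r$, so it is connected.

It remains to show that $\delta(x,y)\to0$ as $y\to x$. Fix $D$ and take $K\in\BBb_D$ with $d(K)>0$ from Lemma~\ref{L:small}. The orbit of $K$ in $C(X)$ visits $\OOo$ with positive upper density. By \eqref{EQ:hit}, it also visits the closed set $\KKk_a$ with positive upper density. By (M4) there is an invariant measure $\nu$ carried by $\BBb_D$ with $\nu(\KKk_a)>0$.

Lemma~\ref{L:stat} now gives $\nu(\KKk_x\cap\KKk_y)>0$ for all $y$ sufficiently close to $x$. For such $y$ some member of $\BBb_D$ contains both $x$ and $y$, and \eqref{EQ:smalldiam} yields $\delta(x,y)\le(N+1)/D$. As $D$ is arbitrary and $N$ is fixed, the proof is complete.
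\end{proof}

\section{Proofs of the main results}\label{S:proofs}

We recall each statement before proving it.

\begin{thmA}\textA\end{thmA}
\begin{proof}
Take $F,V_0,V_1$ as in \eqref{EQ:cut} and $\delta$ from Proposition~\ref{P:delta}. Let $Y$ be the metric space obtained from $(X,\delta)$ by identifying points at distance zero, and let $p:X\to Y$ be the projection. Since $\delta$ is continuous and not identically zero, $p$ is continuous and $Y$ is a non-degenerate continuum.

The open balls of $Y$ are images of connected sets, so $Y$ is locally connected. The fibre of $p$ through $x$ is the intersection of the closures of the $\delta$-balls centered at $x$. These form a nested family of continua, so the fibre is connected.

The map $f$ induces a minimal map $g:Y\to Y$ which is surjective and does not increase distances. By compactness $g$ is an isometry. Every orbit of $g$ is dense, so by the Arzel\`a--Ascoli theorem any point of $Y$ is carried to any other by an isometry. Thus $Y$ is homogeneous.

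The fibres of $p$ are nowhere dense. Indeed, an interior point of a fibre would return to that fibre, and $g$ has no periodic point. By Baire's theorem, neither $V_0$ nor $V_1$ is covered by the countably many fibres meeting $F$. Each of the other fibres is connected and so lies in $V_0$ or in $V_1$. Hence $Y\setminus p(F)$ is the union of the two disjoint nonempty open sets $\{y:p^{-1}(y)\subseteq V_i\}$, $i=0,1$.

By Lemma~\ref{L:circle}, $Y$ is a simple closed curve. A minimal homeomorphism of the circle is conjugate to an irrational rotation.
\end{proof}

\begin{thmB}\textB\end{thmB}
\begin{proof}
Let $p$ be any factor map onto an irrational rotation by $\alpha$. Its fibres are nowhere dense, as above. Since $f$ is surjective,
\begin{equation}\label{EQ:fibres}
f(p^{-1}(\theta))=p^{-1}(\theta+\alpha)\qquad\text{for every }\theta\in\SSS^1 .
\end{equation}
So if one fibre is a singleton $\{x\}$, then the same holds along the whole orbit of $x$. In that case $p$ is almost one-to-one, and the set $\Theta$ of points with singleton fibres is dense in $\SSS^1$.

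Assume (b), and let $\{x\}$ be a fibre. The preimages of short open arcs around $p(x)$ with end points in $\Theta$ form a basis at $x$. Their boundaries have at most two points. This gives (a).

Assume (a). Then there are nonempty open sets $U$ of arbitrarily small diameter with countable boundary. In particular Theorem~A applies; let $p$ be the map it provides. By Baire's theorem, each such $U$ meets a fibre which avoids the boundary of $U$. This fibre is connected, so it lies in $U$. Thus there are fibres of arbitrarily small diameter.

By \eqref{EQ:fibres} and uniform continuity, for each $\eps>0$ the open set $\{\theta:\diam p^{-1}(\theta)<\eps\}$ contains arbitrarily long pieces of orbits of the rotation. So it is dense. Baire's theorem now gives a singleton fibre, and (b) follows.

Finally, assume in addition that $X$ is locally connected, and keep this $p$. Fix $\theta\in\SSS^1$. Choose sequences $(\theta_n^+)$ and $(\theta_n^-)$ in $\Theta\setminus\{\theta\}$ converging to $\theta$ from the right and from the left, and write $p^{-1}(\theta_n^\pm)=\{x_n^\pm\}$.

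Each $x\in p^{-1}(\theta)$ is a limit of points outside this fibre, and we may take them on one side of $\theta$, say on the right. The image of any small connected neighborhood of $x$ then contains an arc $[\theta,\theta+\eta]$ with $\eta>0$. So this neighborhood contains $x_n^+$ for all large $n$, and hence $x=\lim x_n^+$. For the left side we get $x=\lim x_n^-$ instead. The fibre therefore has at most two points, and being connected it has one. Thus $p$ is a homeomorphism.
\end{proof}

\begin{corC}\textC\end{corC}
\begin{proof}
A weakly mixing map has no irrational rotation as a factor, so (a) follows from Theorem~A.

For (b), let $E$ have $n$ points. We may assume that $E$ separates $X$; take $p$ from Theorem~A. The set $\SSS^1\setminus p(E)$ is the union of at most $n$ open arcs. Their preimages are connected, since $p$ is a closed map with connected fibres. The union of these preimages is dense in $X\setminus E$, since the fibres are nowhere dense. So $X\setminus E$ has at most $n$ components.
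\end{proof}

\begin{corD}\textD\end{corD}
\begin{proof}
Hereditarily locally connected continua are rational \cite[\S51]{Kur}. Let $M$ be a minimal set of a map $f:X\to X$.

Suppose first that some component $C$ of $M$ has nonempty interior in $M$. Then $f^r(C)\subseteq C$ for some $r\ge1$, so $M$ has finitely many components. They are mapped cyclically onto one another, and the first return map to each of them is minimal. Either all of them are points or none is. In the latter case each is a locally connected rational continuum, hence a simple closed curve by Theorem~B.

Suppose now that all components of $M$ are nowhere dense in $M$. Then $M$ has no isolated point. Fix a countable basis of $X$ whose members have countable boundaries. Every non-degenerate component of $M$ meets one of these boundaries, so there are only countably many such components. By Baire's theorem the degenerate ones are dense, and $M$ is a cantoroid.

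Conversely, finite sets and finite disjoint unions of simple closed curves clearly have minimal maps, and so does every cantoroid by the main theorem of \cite{BDHSS}. Since $X$ is a locally connected continuum of dimension at most one, every map $M\to X$ extends over $X$ by Kuratowski's extension theorem \cite[\S53]{Kur}.
\end{proof}

We finish with the example announced in the introduction.

\begin{example}\label{E:slit}
\emph{There is a locally connected continuum, not a simple closed curve, which has a minimal map and is separated by two points.}

By \cite{Bj} there is a continuous cocycle $A:\SSS^1\to SL(2,\mathbb R)$ over an irrational rotation which has a positive Lyapunov exponent and for which
$$h(\theta,v)=(\theta+\alpha,A(\theta)v)$$
is a minimal homeomorphism of the torus $T=\SSS^1\times\mathbb P^1$. By Oseledets' theorem, for almost every $\theta$ the circle $\{\theta\}\times\mathbb P^1$ is the disjoint union of a closed arc $I$ and an open arc $B$ such that the diameters of $h^n(I)$ and $h^{-n}(B)$ tend to $0$ as $n\to\infty$. (Take for $I$ a small arc around the unstable direction.) Fix two such points $\theta_1,\theta_2$ in different orbits of the rotation, with arcs $I_j,B_j$. Call the arcs $h^{-n}(B_j)$, $n\ge0$, \emph{slits}. Distinct slits lie in distinct vertical circles.

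We first open the slits. Let $b_j:\mathbb P^1\to[0,1]$ be continuous and positive exactly when $(\theta_j,v)\in B_j$. Put $\varphi(\theta,v)=\sum_j\{\theta-\theta_j\}\,b_j(v)$, where $\{\cdot\}$ is the fractional part. Let $T_0$ be the set of points whose first coordinate is outside the full orbits of $\theta_1,\theta_2$, and let $Z$ be the closure of
$$\bigl\{\bigl(z,\varphi(z),\varphi(h(z)),\varphi(h^2(z)),\dots\bigr):\ z\in T_0\bigr\}.$$
Under the projection $q:Z\to T$, a point of a slit has two preimages, namely the limits from the left and from the right in $\theta$. Every other point has one. The map $h$ lifts to $Z$. The lift is minimal, because a nonempty closed invariant set projects onto $T$ and so contains the dense set $q^{-1}(T_0)$.

Let $R$ be $T$, or an open rectangle none of whose vertical segments lies in a slit. We claim that the closure of $q^{-1}(R\cap T_0)$ is connected. Suppose it is split into two disjoint closed sets. Each vertical segment of $R\cap T_0$ lifts into one of them. Every vertical segment of $R$ contains a point with a single preimage, so all nearby segments of $R\cap T_0$ lift into the same set. By connectedness of the base, all of them do. This proves the claim, and in particular $Z$ is connected.

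Given $(\theta,v)\in T$, take a short open arc $I'$ around $v$. Only finitely many slits are at least as long as $I'$. So for small $\eta$ the claim applies to the rectangles $(\theta-\eta,\theta)\times I'$ and $(\theta,\theta+\eta)\times I'$. It yields two small continua, containing the left and the right limit over $(\theta,v)$ respectively, whose union is a neighborhood of $q^{-1}(\theta,v)$. Hence every point of $Z$ has arbitrarily small connected neighborhoods, and $Z$ is locally connected.

The arcs $h^n(I_j)$, $n\ge0$, miss the slits, so they lift to pairwise disjoint arcs in $Z$. The diameters of these lifts tend to $0$, because each $\varphi\circ h^m$ is continuous in $v$ uniformly in $\theta$. Each lift is mapped onto the next. Collapsing each of them to a point, we obtain a locally connected continuum $X$ with a minimal map. It contains uncountably many disjoint circles, so it is not a simple closed curve.

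Finally, $Z\setminus q^{-1}(I_1\cup I_2)$ is the union of two disjoint open sets. Each consists of the points over one component of $\SSS^1\setminus\{\theta_1,\theta_2\}$ together with the adjacent copies of $B_1$ and $B_2$. So the two points of $X$ obtained from $I_1$ and $I_2$ separate $X$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AC} S. Agronsky and J. G. Ceder, \textit{Each Peano subspace of $E^k$ is an $\omega$-limit set}, Real Anal. Exchange \textbf{17} (1991/92), 371--378.

\bibitem{AK} J. Auslander and Y. Katznelson, \textit{Continuous maps of the circle without periodic points}, Israel J. Math. \textbf{32} (1979), 375--381.

\bibitem{BDHSS} F. Balibrea, T. Downarowicz, R. Hric, \v L. Snoha and V. \v Spitalsk\'y, \textit{Almost totally disconnected minimal systems}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 737--766.

\bibitem{BHS} F. Balibrea, R. Hric and \v L. Snoha, \textit{Minimal sets on graphs and dendrites}, Internat. J. Bifur. Chaos \textbf{13} (2003), 1721--1725.

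\bibitem{Bj} K. Bjerkl\"ov, \textit{Positive Lyapunov exponent and minimality for a class of one-dimensional quasi-periodic Schr\"odinger equations}, Ergodic Theory Dynam. Systems \textbf{25} (2005), 1015--1045.

\bibitem{BFK} J. Byszewski, F. Falniowski and D. Kwietniak, \textit{Transitive dendrite map with zero entropy}, Ergodic Theory Dynam. Systems \textbf{37} (2017); arXiv:1503.03035.

\bibitem{Da} A. Daghar, \textit{Maximal equicontinuous factor and minimal map on finitely suslinean continua}, preprint, 2024.

\bibitem{DSS13} M. Dirb\'ak, \v L. Snoha and V. \v Spitalsk\'y, \textit{Minimality, transitivity, mixing and topological entropy on spaces with a free interval}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 1786--1812.

\bibitem{DSS22} M. Dirb\'ak, \v L. Snoha and V. \v Spitalsk\'y, \textit{Minimal direct products}, arXiv:2005.06969.

\bibitem{ES} P. Erd\H os and J. L. Selfridge, \textit{On a combinatorial game}, J. Combin. Theory Ser. A \textbf{14} (1973), 298--301.

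\bibitem{GH} W. H. Gottschalk and G. A. Hedlund, \textit{Topological dynamics}, Amer. Math. Soc., Providence, 1955.

\bibitem{HJ} T. Hauser and T. J\"ager, \textit{Monotonicity of maximal equicontinuous factors and an application to toral flows}, Proc. Amer. Math. Soc. \textbf{147} (2019), 4539--4554.

\bibitem{KV} K. Karasov\'a and B. Vejnar, \textit{Chaos on Peano continua}, arXiv:2509.01340.

\bibitem{Kur} K. Kuratowski, \textit{Topology, vol. 2}, Academic Press and PWN, Warszawa, 1968.

\bibitem{Ma} R. Ma\~n\'e, \textit{Expansive homeomorphisms and topological dimension}, Trans. Amer. Math. Soc. \textbf{252} (1979), 313--319.

\bibitem{Mc} D. C. McMahon, \textit{Relativized weak disjointness and relatively invariant measures}, Trans. Amer. Math. Soc. \textbf{236} (1978), 225--237.

\bibitem{Mi} J. S. Miller, \textit{Two notes on subshifts}, Proc. Amer. Math. Soc. \textbf{140} (2012), 1617--1622.

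\bibitem{Nad} S. B. Nadler, \textit{Continuum theory. An introduction}, Marcel Dekker, New York, 1992.

\bibitem{SWY} E. Shi, S. Wang and Y. Yu, \textit{Minimal sets of countable group actions on regular curves}, arXiv:2611.19898.

\bibitem{Sp} V. \v Spitalsk\'y, \textit{Length-expanding Lipschitz maps on totally regular continua}, J. Math. Anal. Appl. \textbf{412} (2014), 12--28.

\bibitem{Why} G. T. Whyburn, \textit{Analytic topology}, Amer. Math. Soc., New York, 1942.

\end{thebibliography}

\end{document}
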